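\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Av}{\mathcal{E}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\CG}{\mathsf{C}_{\mathrm{G}}}
\newcommand{\CP}{\mathsf{C}_{\mathrm{P}}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\II}{\mathsf{I}}
\newcommand{\EE}{\mathsf{E}}

\begin{document}

\title{A Short Proof of the Low-SNR Asymptotic Capacity of\\
the Gaussian and Poisson Optical Intensity Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Gaussian optical intensity channel and the Poisson optical
intensity channel with positive dark current, each with average input
intensity at most $\Av$. Li proved that, as $\Av$ tends to zero, their
capacities behave like $\Av\sqrt{\frac12\log\frac1\Av}$ and
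$\Av\log\log\frac1\Av$, respectively. We give one short proof of both results.
The converse uses a geometric mixture of the channel's own output laws, and the
achievability part uses only the mean and variance of a log-likelihood ratio.
No tail probability is estimated. The proof also determines both capacities up
to an error of order $\Av$.
\end{abstract}

\section{Introduction}

An optical wireless link with intensity modulation and direct detection has a
nonnegative input, and its power budget limits the mean of that input rather
than its second moment. The two standard models for such a link have additive
Gaussian noise or a Poisson photon count at the receiver. No closed form is
known for either capacity, so much of the literature is devoted to bounds and
asymptotics \cite{LMW09,FH10,LSVW11,WW14,CR21}. This paper concerns the regime
of low signal-to-noise ratio (SNR), in which the allowed average intensity
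$\Av$ tends to zero and the peak is unconstrained. Both channels then have
infinite capacity per unit cost \cite{Verdu90}, and the question is how fast
the ratio of capacity to $\Av$ grows.

For the Gaussian channel, Lapidoth, Moser, and Wigger \cite{LMW09} placed the
capacity asymptotically between $\frac1{\sqrt2}$ and $2$ times
$\Av\sqrt{\log\frac1\Av}$. For the Poisson channel with fixed positive dark
current, Lapidoth, Shapiro, Venkatesan, and Wang \cite{LSVW11} placed it
between $\frac12$ and $2$ times $\Av\log\log\frac1\Av$.

Li \cite{Li23} showed that the correct constants are $\frac1{\sqrt2}$ and $1$.
To our knowledge, this is the only earlier proof of the two limits. It consists
of four separate calculations. The two converses apply the duality bound to an
output law that follows the noise below a threshold and has an exponential or
geometric tail above it. They then control the pieces by Gaussian tail
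estimates or by Stirling's formula. The two achievability proofs estimate the
error probability of a maximum a posteriori detector and apply Fano's
inequality.

We replace these calculations by two inequalities, each valid for both channels
and each proved in a few lines. Let $d(x)$ be the divergence between the output
laws of the inputs $x$ and $0$, and let $t$ solve $d(t)=\log\frac1\Av$. We show
that the capacity is $\Av\,d(t)/t+O(\Av)$. For the converse, we mix the output
laws of the inputs $0,t,2t,\ldots$ with weights proportional to
$1,\Av,\Av^2,\ldots$. Each full step along this grid then costs $d(t)$ nats,
and by convexity a fraction of a step costs at most that fraction of $d(t)$.
For achievability, we use on--off keying with the same amplitude $t$.

The ingredients have precedents. Duality bounds \cite{LM03} and binary inputs
are used in \cite{LMW09,LSVW11,Li23}, and the ratio $d(x)/x$ comes from
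Verd\'u's formula for capacity per unit cost \cite{Verdu90}. Bounding a mixture
from below by one nearby component is a familiar step in statistics; see Yang
and Barron \cite{YB99}. Geometric weights on an equally spaced grid appear as
channel inputs in the lower bounds of Farid and Hranilovic \cite{FH10}, and as
priors for sparse Gaussian estimation and prediction in \cite{Johnstone94,MJ17}.
What we add is the observation that these devices, at the single amplitude $t$,
give matching bounds for both channels.

Section~\ref{sec:model} defines the channels, Section~\ref{sec:main} states and
proves the two theorems, and Section~\ref{sec:conclusion} concludes. The
Appendix contains one elementary computation.

\medskip\noindent\textbf{Notation:} Logarithms are natural. We write
$\EE[\cdot]$ for expectation, $\II(\cdot\,;\cdot)$ for mutual information, and
$\DD(\cdot\|\cdot)$ for the Kullback--Leibler divergence. An output law is
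identified with its density or mass function. Asymptotic statements refer to
$\Av\to0^+$ with the dark current fixed, and $f\sim g$ means $f/g\to1$.

\section{Channel Model}\label{sec:model}

Let $W_x$ be the law of the output $Y$ when the input is $x\ge0$. The Gaussian
optical intensity channel adds standard normal noise to the input:
\begin{equation}\label{eq:gauss}
  W_x(y)=\frac1{\sqrt{2\pi}}\,e^{-(y-x)^2/2},\qquad y\in\mathbb{R}.
\end{equation}
The Poisson optical intensity channel with dark current $\lambda>0$ has
\begin{equation}\label{eq:poisson}
  W_x(y)=e^{-(\lambda+x)}\frac{(\lambda+x)^y}{y!},\qquad y=0,1,2,\ldots.
\end{equation}
In both cases the capacity at average intensity $\Av>0$ is
\begin{equation}\label{eq:capacity}
  \CC(\Av)=\sup\bigl\{\II(X;Y):\ X\ge0,\ \EE[X]\le\Av\bigr\}.
\end{equation}
We write $\CG$ for channel \eqref{eq:gauss}, $\CP$ for channel
\eqref{eq:poisson}, and $\CC$ in statements that hold for both.

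The proof uses the log-likelihood ratio
\begin{equation}\label{eq:llr}
  \ell_x(y)=\log\frac{W_x(y)}{W_0(y)}.
\end{equation}
When $Y$ has law $W_x$, we denote the mean of $\ell_x(Y)$ by $d(x)$ and its
standard deviation by $\sigma(x)$. Thus $d(x)=\DD(W_x\|W_0)$.

\section{Main Result}\label{sec:main}

\subsection{Gaussian Optical Intensity Channel}

\begin{theorem}[Li \cite{Li23}]\label{thm:gauss}
For the Gaussian channel \eqref{eq:gauss},
\begin{equation}
  \lim_{\Av\to0^+}\frac{\CG(\Av)}{\Av\sqrt{\log\frac1\Av}}=\frac1{\sqrt2}.
\end{equation}
\end{theorem}

The theorem follows from the two estimates
\begin{align}
  \frac{\CG(\Av)}{\Av}&\le\sqrt{\tfrac12\log\tfrac1\Av}+O(1),\label{eq:Gup}\\
  \frac{\CG(\Av)}{\Av}&\ge\sqrt{\tfrac12\log\tfrac1\Av}-O(1),\label{eq:Glow}
\end{align}
which are established in Sections~\ref{sec:up} and~\ref{sec:low}. We write the
arguments for both channels at once, starting from the following facts.

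\begin{lemma}\label{lem:facts}
For the Gaussian channel,
\begin{equation}\label{eq:Gd}
  d(x)=\frac{x^2}{2},\qquad \sigma(x)=x,
\end{equation}
and for the Poisson channel,
\begin{equation}\label{eq:Pd}
  d(x)=(\lambda+x)\log\Bigl(1+\frac x\lambda\Bigr)-x,\qquad
  \sigma(x)=\sqrt{\lambda+x}\,\log\Bigl(1+\frac x\lambda\Bigr).
\end{equation}
For either channel, $d$ is a convex increasing bijection of $[0,\infty)$ onto
itself, and
\begin{equation}\label{eq:shift}
  \DD(W_{u+x}\|W_u)\le d(x),\qquad u,x\ge0.
\end{equation}
\end{lemma}

The lemma is verified in the Appendix. From now on $0<\Av<1$, and $t>0$ is
defined by
\begin{equation}\label{eq:t}
  d(t)=\log\frac1\Av.
\end{equation}
Note that $t\to\infty$ as $\Av\to0^+$. For the Gaussian channel,
\eqref{eq:Gd} gives
\begin{equation}\label{eq:Gt}
  \frac{d(t)}{t}=\frac t2=\sqrt{\tfrac12\log\tfrac1\Av},\qquad
  \frac{\sigma(t)}{t}=1.
\end{equation}

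\subsubsection{Proof of Eq.~\eqref{eq:Gup}}\label{sec:up}

\begin{lemma}\label{lem:up}
For either channel,
\begin{equation}
  \frac{\CC(\Av)}{\Av}\le\frac{d(t)}{t}+\frac1{1-\Av}.
\end{equation}
\end{lemma}

\begin{proof}
Consider the output law
\begin{equation}
  R=(1-\Av)\sum_{k=0}^\infty\Av^k\,W_{kt}.
\end{equation}
Write an input $x\ge0$ as $x=kt+v$, with $k\ge0$ an integer and $0\le v<t$.
Since $R\ge(1-\Av)\Av^kW_{kt}$ pointwise,
\begin{align}
  \DD(W_x\|R)
  &\le\DD(W_{kt+v}\|W_{kt})+k\log\frac1\Av+\log\frac1{1-\Av}\\
  &\le d(v)+k\,d(t)+\frac{\Av}{1-\Av}\label{eq:step2}\\
  &\le\frac{d(t)}{t}\,x+\frac{\Av}{1-\Av}.\label{eq:step3}
\end{align}
Step \eqref{eq:step2} uses \eqref{eq:shift}, \eqref{eq:t}, and $\log z\le z-1$.
Step \eqref{eq:step3} uses $d(v)\le\frac vt\,d(t)$, which holds because $d$ is
convex and $d(0)=0$. Now let $X$ be any admissible input, with output law
$P_Y$. The duality bound and \eqref{eq:step3} give
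\begin{equation}
  \II(X;Y)\le\II(X;Y)+\DD(P_Y\|R)=\EE\bigl[\DD(W_X\|R)\bigr]
  \le\frac{d(t)}{t}\,\Av+\frac{\Av}{1-\Av}.\qedhere
\end{equation}
\end{proof}

Lemma~\ref{lem:up} and \eqref{eq:Gt} yield \eqref{eq:Gup}.

\subsubsection{Proof of Eq.~\eqref{eq:Glow}}\label{sec:low}

\begin{lemma}\label{lem:low}
For either channel, if $t\ge1$, then
\begin{equation}
  \frac{\CC(\Av)}{\Av}\ge\frac{d(t)}{t}-\frac{\sigma(t)+\log2}{t}.
\end{equation}
\end{lemma}

\begin{proof}
Let $X$ equal $t$ with probability $p=\Av/t$, and $0$ otherwise. This input is
admissible, and $p\le\Av=e^{-d(t)}$. Its output law $P_Y=(1-p)W_0+pW_t$
therefore satisfies
\begin{equation}
  \frac{P_Y(y)}{W_t(y)}\le e^{-\ell_t(y)}+e^{-d(t)}
  \le2\,e^{-d(t)+|\ell_t(y)-d(t)|}.
\end{equation}
Take logarithms and average over $W_t$. By the Cauchy--Schwarz inequality, the
mean of $|\ell_t-d(t)|$ under $W_t$ is at most $\sigma(t)$, so
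\begin{equation}
  \DD(W_t\|P_Y)\ge d(t)-\sigma(t)-\log2.
\end{equation}
Since divergence is nonnegative,
\begin{equation}
  \II(X;Y)=(1-p)\,\DD(W_0\|P_Y)+p\,\DD(W_t\|P_Y)
  \ge\frac{\Av}{t}\bigl(d(t)-\sigma(t)-\log2\bigr).\qedhere
\end{equation}
\end{proof}

Lemma~\ref{lem:low} and \eqref{eq:Gt} yield \eqref{eq:Glow}, which completes
the proof of Theorem~\ref{thm:gauss}.

\subsection{Poisson Optical Intensity Channel}

\begin{theorem}[Li \cite{Li23}]\label{thm:poisson}
For the Poisson channel \eqref{eq:poisson} with any fixed $\lambda>0$,
\begin{equation}
  \lim_{\Av\to0^+}\frac{\CP(\Av)}{\Av\log\log\frac1\Av}=1.
\end{equation}
\end{theorem}

\begin{proof}
Since $t\to\infty$, the formulas \eqref{eq:Pd} give $d(t)/t=\log t+O(1)$ and
$\sigma(t)/t\to0$. Hence, by Lemmas~\ref{lem:up} and~\ref{lem:low},
\begin{equation}\label{eq:Pcap}
  \frac{\CP(\Av)}{\Av}=\log t+O(1).
\end{equation}
By \eqref{eq:t} we have $\log\frac1\Av=d(t)\sim t\log t$. Taking logarithms,
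\begin{equation}\label{eq:Pt}
  \log\log\frac1\Av=\log t+\log\log t+o(1)\sim\log t.
\end{equation}
The theorem follows from \eqref{eq:Pcap} and \eqref{eq:Pt}.
\end{proof}

\begin{remark}
The proofs give more than the two limits. Eq.~\eqref{eq:Pt} implies
$\log\log t=\log\log\log\frac1\Av+o(1)$. So \eqref{eq:Gup}, \eqref{eq:Glow},
\eqref{eq:Pcap}, and \eqref{eq:Pt} show that
\begin{align}
  \CG(\Av)&=\Av\sqrt{\tfrac12\log\tfrac1\Av}+O(\Av),\\
  \CP(\Av)&=\Av\log\log\tfrac1\Av-\Av\log\log\log\tfrac1\Av+O(\Av),
\end{align}
where the last implied constant may depend on $\lambda$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

Both low-SNR limits are instances of the formula
$\CC(\Av)=\Av\,d(t)/t+O(\Av)$, where $d(t)=\log\frac1\Av$. The argument uses
only the properties of $d$ listed in Lemma~\ref{lem:facts} and the estimate
$\sigma(t)=O(t)$, so it applies to any channel that shares them.

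\appendix
\section{Proof of Lemma~\ref{lem:facts}}

Fix $u,x\ge0$. From \eqref{eq:gauss} and \eqref{eq:poisson},
\begin{equation}\label{eq:affine}
  \log\frac{W_{u+x}(y)}{W_u(y)}=
  \begin{cases}
    x(y-u)-\frac{x^2}{2}&\text{(Gaussian)},\\[2pt]
    y\log\bigl(1+\frac{x}{\lambda+u}\bigr)-x&\text{(Poisson)}.
  \end{cases}
\end{equation}
Under $W_{u+x}$, the Gaussian output has mean $u+x$ and variance $1$, and the
Poisson output has mean and variance $\lambda+u+x$. Because \eqref{eq:affine}
is affine in $y$, setting $u=0$ gives \eqref{eq:Gd} and \eqref{eq:Pd}. For
general $u$, the mean of \eqref{eq:affine} is
\begin{equation}
  \DD(W_{u+x}\|W_u)=
  \begin{cases}
    \frac{x^2}{2}=\int_0^x s\,\mathrm{d}s&\text{(Gaussian)},\\[4pt]
    (\lambda+u+x)\log\bigl(1+\frac{x}{\lambda+u}\bigr)-x
    =\int_0^x\log\bigl(1+\frac{s}{\lambda+u}\bigr)\,\mathrm{d}s
    &\text{(Poisson)}.
  \end{cases}
\end{equation}
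Both integrands are nonincreasing in $u$, which proves \eqref{eq:shift}. Both
are positive and increasing in $s>0$, so $d$ is a convex increasing bijection
of $[0,\infty)$ onto itself.\qed

\end{document}
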